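\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OM}{\Omega\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Weierstrass filtration and Lyapunov exponents: Sharp upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every stratum of abelian differentials that contains a hyperelliptic surface, we determine the maximum of each Harder--Narasimhan slope of the Hodge bundle over Teichm\"uller curves, and the maximum of the sum of Lyapunov exponents over all ergodic $SL_2(\mathbb R)$-invariant measures. One hyperelliptic locus attains all these maxima. Outside an explicit list of strata, nothing else attains the maximal sum. In the strata without hyperelliptic surfaces we lower the Yu--Zuo bound $(g+1)/2$ to $(10g+k+14)/24$, where $k$ is the number of zeros. We also characterize the extremal measures in the principal stratum.
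\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $g\geq2$, let $\mu=(m_1,\dots,m_k)$ be a partition of $2g-2$, and let $\OM_g(\mu)$ be the stratum of abelian differentials $(X,\omega)$ with zeros of these orders. By an \emph{invariant measure} we mean an ergodic $SL_2(\mathbb R)$-invariant probability measure $\nu$ on its area one locus. We write $L(\nu)=\lambda_1+\dots+\lambda_g$ for the sum of the non-negative Lyapunov exponents of the Hodge bundle. A closed orbit gives a Teichm\"uller curve $C$. In that case $L(C)=w_1+\dots+w_g$, where $1=w_1\geq\dots\geq w_g$ are the normalized Harder--Narasimhan slopes of the Hodge bundle.

List the fractions $j/(m_l+1)$, for $1\leq j\leq m_l$ and $1\leq l\leq k$, as $a_1\leq\dots\leq a_{2g-2}$. Yu and Zuo \cite{YZ2} proved that $w_i\leq1-a_{H_i}$ for $i\geq 2$, with indices $H_i$ that are at least $2i-2$ by Clifford's theorem. They deduced
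$$L(C)\leq\frac{g+1}{2},$$
with equality only in certain hyperelliptic loci and for some special curves in the principal stratum. Even with the strict form of Clifford's theorem, the bound on $L(C)$ obtained in this way always exceeds $(g-1)/2$. Chen and M\"oller \cite{CM12} found bounds for individual strata of low genus. They noticed that hyperelliptic loci are extremal there, for instance in $\OM_4(4,1,1)$. We prove that this is so in every genus.

Let $\mu^\circ$ be the set of orders that occur an odd number of times in $\mu$. Call $\mu$ \emph{paired} if all elements of $\mu^\circ$ are even. An involution that negates $\omega$ cannot fix a zero of odd order, so only paired strata contain hyperelliptic surfaces. For paired $\mu$, write
$$\mu=(b_1,b_1,\dots,b_p,b_p,e_1,\dots,e_s),\qquad \mu^\circ=\{e_1,\dots,e_s\},$$
with distinct $e_j$. Let $\mathrm{Hyp}(\mu)\subset\OM_g(\mu)$ be the hyperelliptic locus induced from
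$$\mathcal Q(2b_1,\dots,2b_p,e_1-1,\dots,e_s-1,-1^{2g+2-s}).$$
By \cite{YZ1}, the slopes $w^{\hyp}_1\geq\dots\geq w_g^{\hyp}$ of every Teichm\"uller curve in $\mathrm{Hyp}(\mu)$ are the numbers
\begin{equation}\label{whyp}
1,\qquad 1-\frac{j}{b_l+1}\quad(1\leq j\leq b_l),\qquad 1-\frac{2j}{e_l+1}\quad(1\leq j\leq e_l/2).
\end{equation}

\begin{theorem}[Theorem \ref{slopes}]
If $\mu$ is paired, every Teichm\"uller curve in $\OM_g(\mu)$ satisfies $w_i\leq w_i^{\hyp}$ for all $i$.
\end{theorem}

For the sum of the exponents we do not need the orbit to be closed.

\begin{theorem}[Theorem \ref{main}]
If $\mu$ is paired, every invariant measure on $\OM_g(\mu)$ satisfies
\begin{equation}\label{sharp}
L(\nu)\leq\frac{g+1}{2}-\frac14\sum_{m\in\mu^\circ}\frac{m}{m+1}.
\end{equation}
Equality holds for all measures on $\mathrm{Hyp}(\mu)$. It holds for no other measure, unless $\mu$ is one of
\begin{equation}\label{exc}
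(1^{2j}),\quad(2,1^{2j}),\quad(4,2,1^{2j}),\quad(2^3,1^{2j}),\quad(4,2^3),\quad(2^5)\qquad(j\geq0).
\end{equation}
\end{theorem}

The gain over $(g+1)/2$ is unbounded: for $\mu=(2k,2k-2,\dots,2)$ it is $k/4+O(\log k)$. In the remaining strata the gain can be linear in $g$. Call $(X,\omega)$ a \emph{low genus double cover} if $X$ has an involution that negates $\omega$ and whose quotient has genus at most $(g-3)/6$. Put $s_j=\max(\frac12-a_j,0)$. Put $\varepsilon=1/(1+\max m_l)$ if $3\mid g$ and all $m_l$ are even, and $\varepsilon=0$ otherwise.

\begin{theorem}[Theorem \ref{second}]
Suppose that $\nu$ is not carried by low genus double covers; this is automatic if $\mu$ is not paired. Then
\begin{equation}\label{third}
L(\nu)\leq\frac{g+1}{2}-\sum_j s_j+2\sum_j s_{3j}+\varepsilon\leq\frac{10g+k+14}{24}+\varepsilon.
\end{equation}
\end{theorem}

The first inequality is an equality for infinitely many of Ward's Teichm\"uller curves. Next we identify what distinguishes the special curves of Yu and Zuo. In the principal stratum, the canonical map sends the zeros of $\omega$ to $2g-2$ points of a hyperplane $\mathbb P^{g-2}$.

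\begin{theorem}[Theorem \ref{principal}]
An invariant measure on $\OM_g(1^{2g-2})$ has $L(\nu)=(g+1)/2$ if and only if the projective equivalence class of these $2g-2$ points is constant on its support.
\end{theorem}

In Section \ref{appl} we give non-hyperelliptic examples of this equality in every genus $g\geq4$. We also obtain the exact maximum of $L$ in every stratum of genus at most four, and on the non-hyperelliptic part of every minimal stratum. We do not determine the maximum in unpaired strata of higher genus, and we do not list all extremal measures in the strata \eqref{exc}.

The main new ingredient is Proposition \ref{refined}. It says that in Clifford's inequality for the divisors of the Weierstrass filtration one may round down separately for each order of zeros.

\section{Filtration of the Hodge bundle}

Fix $(X,\omega)\in\OM_g(\mu)$ with divisor $Z=\sum m_lp_l$. Put $n_l=m_l+1$, and let $c_n$ be the number of $l$ with $n_l=n$. Thus $\mu$ is paired if and only if every $c_n(n-1)$ is even. For $t\geq0$ put
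$$D(t)=\sum_l\fl{tn_l}p_l,\qquad d(t)=\deg D(t),\qquad r(t)=h^0(D(t))-1.$$
These are right-continuous step functions of $t$; we write $t-$ for a value slightly smaller than $t$. We have $D(1-)=Z$, and $d(t)=\#\{j:a_j\leq t\}$ for $t<1$. Moreover $2D(t)\leq Z$ for $t<1/2$. Define
$$v_i=1-\min\{t:h^0(D(t))\geq i\}\quad(1\leq i\leq g),\qquad V=v_1+\dots+v_g.$$
For all but finitely many $t\in(0,1)$ we have $D(t)+D(1-t)=Z$. By Riemann--Roch, $d(t)-2r(t)$ is then unchanged under $t\mapsto1-t$, and
\begin{equation}\label{V}
V=\int_0^1h^0(D(t))\,dt=\frac{g+1}{2}-\int_0^{1/2}\big(d(t)-2r(t)\big)\,dt.
\end{equation}

Choose a coordinate $z_l$ at $p_l$ with $\omega=z_l^{m_l}dz_l$. It is unique up to a root of unity. For a function $f\in H^0(D(a))$, define $\sigma_a(f)\in\C^k$ as follows. Its $l$-th entry is the coefficient of $z_l^{-an_l}$ in $f$ if $an_l\in\mathbb Z$, and is $0$ otherwise. Let $R_a\subset\C^k$ be the image of $\sigma_a$. For $a>0$ the kernel is $H^0(D(a-))$. Multiplying vectors entry by entry, we have
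\begin{equation}\label{ring}
r(t)=\sum_{0<a\leq t}\dim R_a,\qquad R_aR_b\subset R_{a+b},\qquad \sum_lx_l=0\ \text{ for }x\in R_1.
\end{equation}
The last property is the residue theorem for $f\omega$. The graded ring $\bigoplus R_a$ is the ring of the curve singularity that Chen and Yu \cite{CY} attach to $(X,\omega)$.

Now let $C$ be a Teichm\"uller curve. After base change and compactification it carries a semistable family $\pi:S\to C$, in which the zeros form disjoint sections $D_l$. Let $\mathcal L\subset\pi_*\omega_{S/C}$ be the line bundle spanned by $\omega$. Then \cite{CM12,EKZ}
$$\omega_{S/C}\simeq\pi^*\mathcal L\otimes\mathcal O\Big(\sum m_lD_l\Big),\qquad D_l^2=-\deg\mathcal L/n_l.$$
The $w_i$ are the slopes of the Harder--Narasimhan quotients of $\pi_*\omega_{S/C}$, repeated according to rank and divided by $\deg\mathcal L$. In our notation the inequality $w_i\leq 1-a_{H_i}$ reads as follows.

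\begin{proposition}[\cite{YZ2}]\label{YZ}
We have $w_i\leq v_i$, where $v_i$ is computed on the general fiber.
\end{proposition}

\begin{proof}
Put $\mathcal F_a=\mathcal L\otimes\pi_*\mathcal O(\sum\fl{an_l}D_l)$ for $0\leq a<1$, and $\mathcal F_{0-}=0$. The quotient $\mathcal F_a/\mathcal F_{a-}$ embeds in a sum of line bundles of degree $(1-a)\deg\mathcal L$. Take $a=1-v_i$. The part of the Harder--Narasimhan filtration with slopes greater than $v_i\deg\mathcal L$ then maps to zero in $\pi_*\omega_{S/C}/\mathcal F_{a-}$. So its rank is at most $\operatorname{rk}\mathcal F_{a-}<i$.
\end{proof}

\section{Refinements of Clifford's inequality}

\begin{lemma}\label{additive}
Let $A,B$ be sets of positive integers with $A+B\subset A\cap B$, and let $N\notin A+B$ be a positive integer. Put $\delta(d)=d-|A\cap[1,d]|-|B\cap[1,d]|$.
\begin{enumerate}
\item If $0\leq d<N$, then $\delta(d)\geq0$, and equality implies $d+1\notin A+B$.
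\item If $d$ is odd, $1\leq d\leq N-2$ and $1\notin A\cup B$, then $\delta(d)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use descending induction on $d$. If $d+1\notin A+B$, then $A\cap[1,d]$ and $d+1-(B\cap[1,d])$ are disjoint subsets of $[1,d]$, so $\delta(d)\geq0$. Otherwise $d+1<N$ and $d+1\in A\cap B$, so $\delta(d)=\delta(d+1)+1\geq1$.

(2) Suppose $\delta(d)=0$. The two sets above then partition $[1,d]$, so
\begin{equation}\label{either}
j\in A\quad\text{or}\quad d+1-j\in B\qquad(1\leq j\leq d).
\end{equation}
In particular $d\in A$. There is $e\in\{1,2\}$ with $d+1+e\notin A+B$. Indeed, if $d+2\in A+B$, then $d+2<N$ and $\delta(d+2)\leq\delta(d)=0$, so $d+3\notin A+B$ by (1).

If $j\in A$ and $e<j\leq d$, then $d+1-(j-e)\notin B$, so $j-e\in A$ by \eqref{either}. Starting from the odd number $d$ we arrive at $1\in A$, a contradiction.
\end{proof}

\begin{proposition}\label{refined}
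For every $(X,\omega)$ and $0\leq t<1/2$,
\begin{equation}\label{cliff}
r(t)\leq\sum_n\fl{\frac{c_n\fl{tn}}{2}}.
\end{equation}
If $\mu$ is paired, this holds for $0\leq t<1$.
\end{proposition}

\begin{proof}
Fix $t<1/2$ and put $d_l=\fl{tn_l}$. We divide the zeros into blocks and apply Lemma \ref{additive} in each block.

\emph{The blocks.} For an integer $q\geq3$, let $T_q$ be the set of $l$ such that some vector of $R_{1/q}$ has nonzero $l$-th entry. If $l\in T_q$, then $q\mid n_l$. Let $q(l)$ be the largest $q\geq 3$ with $l\in T_q$, and put $q(l)=0$ if there is none. The blocks are the nonempty sets $U_q=\{l:q(l)=q\}$.

Take the vectors of $R_a$ that vanish at all $l$ with $q(l)>q$, and let $G^q_a\subset\C^{U_q}$ be the space of their restrictions to $U_q$. These spaces are the graded pieces of a filtration of $R_a$. Together with \eqref{ring}, this gives
$$\dim R_a=\sum_q\dim G_a^q,\qquad G^q_aG^q_b\subset G^q_{a+b}.$$

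Fix a block $U=U_q$ and write $G_a=G_a^q$. Put $\theta=1-1/q$ if $q\geq3$, and $\theta=1$ if $q=0$. We claim that $G_\theta$ contains no coordinate vector. For $q=0$ this follows from the last property in \eqref{ring}. For $q\geq3$, a general $y\in R_{1/q}$ has support $T_q$. So it is nonzero at every $l\in U$, and zero at every $l$ with $q(l)<q$. Suppose that $x\in R_\theta$ vanishes where $q(l)>q$ and restricts to a coordinate vector on $U$. Then $xy\in R_1$ has exactly one nonzero entry, contrary to \eqref{ring}.

\emph{The count in one block.} For $l\in U$, let $A_l$ be the set of $j\geq1$ such that $G_{j/n_l}$ contains a vector whose first nonzero entry has index $l$. Define $B_l$ in the same way with the last nonzero entry. The product of a vector of the first kind with one of the second kind is a nonzero multiple of the $l$-th coordinate vector. Hence $A_l+B_l\subset A_l\cap B_l$. By the claim, the integer $N_l=\theta n_l$ is not in $A_l+B_l$.

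Put $\rho=\sum_{0<a\leq t}\dim G_a$. Gaussian elimination, once from each end, gives
$$\rho=\sum_{l\in U}|A_l\cap[1,d_l]|=\sum_{l\in U}|B_l\cap[1,d_l]|.$$
Thus $2\rho=\sum_{l\in U}(d_l-\delta_l)$, where $\delta_l$ is the number $\delta(d_l)$ for the pair $A_l,B_l$. Since $d_l<n_l/2<N_l$, every $\delta_l$ is non-negative.

Suppose that $d_l$ is odd and $n_l\neq q$. Then $n_l\geq3$. If $1\in A_l\cup B_l$, then $l\in T_{n_l}$, so $q(l)=n_l$, which is excluded. Moreover $N_l-d_l>N_l-n_l/2\geq1$. This is clear for $q=0$. For $q\geq3$ we have $n_l=bq$ with $b\geq2$, and $N_l-n_l/2=b(q-2)/2$. So Lemma \ref{additive}(2) gives $\delta_l\geq1$. Since $\rho$ is an integer, we obtain
$$\rho\leq\Big\lfloor\frac12\sum_{l\in U,\ n_l=q}d_l\Big\rfloor+\sum_{l\in U,\ n_l\neq q}\fl{\frac{d_l}{2}}.$$
Each floor on the right involves zeros of only one order. Summing over the blocks and using $\fl{x}+\fl{y}\leq\fl{x+y}$ gives \eqref{cliff}.

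\emph{The range $t\geq1/2$.} Inequality \eqref{cliff} is equivalent to
$$d(t)-2r(t)\geq\#\{n:c_n\fl{tn}\text{ is odd}\}.$$
If $\mu$ is paired, both sides are unchanged under $t\mapsto1-t$ for all but finitely many $t$. Right-continuity takes care of the remaining values.
\end{proof}

The next lemma is a variant of a classical consequence of Castelnuovo's bound; see \cite[Lemme 5.1]{Be}, and \cite{LZ} for the use of that bound in slope inequalities. We need the additional information that the involution negates $\omega$.

\begin{lemma}\label{castelnuovo}
Let $D$ be an effective divisor with $2D\leq Z$. Put $d=\deg D$ and $r=h^0(D)-1$. If $3r>d$, then one of the following holds.
\begin{enumerate}
\item[(a)] $2D=Z$ and $3r=d+1=g$.
\item[(b)] There is a double cover $\pi:X\to Y$ whose involution negates $\omega$, and an effective divisor $E$ on $Y$, such that $\pi^*E\leq D$ and $r=\deg E-g(Y)$. Moreover $g\geq6g(Y)+3$.
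\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\leq D$ be obtained by removing the base divisor of $|D|$. Let $\pi:X\to Y$ be the map given by $|M|$ onto the normalization of its image. Then $M=\pi^*E$, with $E$ effective, $h^0(E)=r+1$ and $\deg E\geq r$. Since $d<3r$, the degree of $\pi$ is $1$ or $2$.

Suppose it is $1$. Then $H^0(Z)\supset H^0(M)$ generates the function field of $X$, so $X$ is not hyperelliptic. Castelnuovo's lemma \cite[Ch.~III, \S2]{ACGH} gives
$$h^0(2M)-h^0(M)\geq\min(\deg M,2r-1).$$
The minimum is $2r-1$ by Clifford's theorem. Applying that theorem to $2D$ as well, we get
$$d+1\leq3r\leq h^0(2M)\leq h^0(2D)\leq d+1.$$
Equality in Clifford's theorem forces $2D$ to be canonical, and (a) follows.

Suppose the degree is $2$. Then $3r>2\deg E$, so $E$ is nonspecial by Clifford's theorem on $Y$. Hence $r=\deg E-g(Y)$ and $\deg E>3g(Y)$. This gives $g-1\geq d\geq2\deg E\geq6g(Y)+2$. The trace of $\omega$ is a holomorphic form on $Y$, and it vanishes on $E$ because $\pi^*E\leq Z$. As $E$ is nonspecial, the trace is zero. So the involution negates $\omega$.
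\end{proof}

\begin{proposition}\label{equality}
Let $\mu$ be paired, and suppose that \eqref{cliff} is an equality for all $t<1/2$. Then $X$ is hyperelliptic or $\mu$ is in the list \eqref{exc}.
\end{proposition}

\begin{proof}
Assume that $X$ is not hyperelliptic. Put $\beta(x)=3\fl{x/2}-x$. Then
$$\beta(1)=-1,\qquad\beta(0)=\beta(3)=0,\qquad\beta(2)=\beta(5)=1,$$
and $\beta(x)\geq2$ for all other integers $x\geq 0$. By hypothesis, for $t<1/2$,
$$P(t):=3r(t)-d(t)=\sum_n\beta(c_n\fl{tn}).$$

Case (b) of Lemma \ref{castelnuovo} cannot occur for $D(t)$. Indeed, the involution would preserve the orders of the zeros. The part of $\pi^*E$ at the zeros with $n_l=n$ would then have even degree, at most $c_n\fl{tn}$. This would give $\deg E\leq r(t)$, so $g(Y)=0$. Therefore
\begin{equation}\label{P}
P(t)\leq0,\qquad\text{or}\qquad P(t)=1\ \text{ and }\ 2D(t)=Z.
\end{equation}

Take $t_1=\frac13-$ and $t_2=\frac25$. The values of $\fl{t_1n}$ and $\fl{t_2n}$ are
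$$\begin{array}{c|cccccccc}
n&2&3&4&5,6&7&8,9&10,11,12&\geq13\\ \hline
\fl{t_1n}&0&0&1&1&2&2&3&\geq4\\
\fl{t_2n}&0&1&1&2&2&3&4&\geq5
\end{array}$$
We never have $2D(t_1)=Z$, and $2D(t_2)=Z$ only if all $n_l\in\{3,5\}$. So $P(t_1)+P(t_2)\leq1$, with equality only if all $n_l\in\{3,5\}$.

Let $P_n$ be the contribution of $n$ to $P(t_1)+P(t_2)$. Recall that $c_n$ is even when $n$ is even. The table gives $P_2=0$ and $P_3\geq-1$. It gives $P_5=0$ if $c_5\leq1$, and $P_5\geq3$ otherwise. For every other $n$ with $c_n>0$ it gives $P_n\geq2$, except that $P_9=1$ when $c_9=1$. It follows that all $n_l\in\{2,3,5,9\}$ and that $c_5,c_9\leq1$.

If $c_9=1$ and $c_5=0$, then $d(2/9)=2$ and $r(2/9)=1$, so $X$ is hyperelliptic. If $c_9=c_5=1$, then $P(4/9)=3+\beta(c_3)\geq2$, contrary to \eqref{P}. Hence $c_9=0$.

Now $d(t_2)=c_3+2c_5$ and $r(t_2)=\fl{c_3/2}+c_5$. By Clifford's theorem, either $c_3=c_5=0$ or $c_3$ is odd. In the second case $P(t_2)=(c_3-3)/2+c_5$. By \eqref{P}, the pair $(c_3,c_5)$ is then $(1,0)$, $(1,1)$ or $(3,0)$, or else $c_2=0$ and the pair is $(3,1)$ or $(5,0)$. This is the list \eqref{exc}.
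\end{proof}

\section{Lyapunov exponents}

Let $x=(X,\omega)$ have area one. For $\tau\in\mathbb H$, the form $\omega_\tau=\operatorname{Re}\omega+\tau\im\omega$ defines a Riemann surface $X_\tau$. The pairs $(X_\tau,\omega_\tau)$ form a holomorphic family, the Teichm\"uller disc of $x$. Put $x_\tau=(X_\tau,\omega_\tau/\sqrt{\im\tau})$. The map $x\mapsto x_\tau$ is the action of an element of $SL_2(\mathbb R)$. Let $\Pi(\tau)$ be the period matrix of $X_\tau$, and let $\Delta$ be the Laplacian of the metric of curvature $-4$ on $\mathbb H$. Thus $\Delta\log\im\tau=-4$.

\begin{theorem}[\cite{KZ,Fo}; see also \cite{EKZ}]\label{KF}
There is a bounded continuous function $\Lambda$ on the area one locus such that
$$\Delta\log\det\im\Pi(\tau)=-4\Lambda(x_\tau),$$
and $L(\nu)=\int\Lambda\,d\nu$ for every invariant measure $\nu$.
\end{theorem}

Let $\sys(x)$ be the length of a shortest saddle connection. It is bounded above, and the Siegel--Veech formula \cite{EMa} gives $\nu(\sys\leq\eta)=O(\eta^2)$. Hence $\log\sys$ is $\nu$-integrable.

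We also use two formulas of Eskin, Kontsevich and Zorich. Their regularity hypothesis holds for all invariant measures by \cite{EMi,AMY}.

\begin{theorem}[\cite{EKZ}]\label{EKZ}
\begin{enumerate}
\item Let $\nu$ be induced by the canonical double cover from a measure on quadratic differentials of genus $\gamma$. Let $L^+$ be the sum of the $\gamma$ non-negative exponents of the Hodge bundle of the quotient. Then
$$L(\nu)=2L^++\frac{g+1}{2}-\gamma-\frac14\sum\frac{m_l}{m_l+1},$$
where the sum is over the zeros fixed by the involution.
\item Put $\kappa_\mu=\frac1{12}\sum_l(n_l-1/n_l)$. If $C$ is generated by a square-tiled surface, then $L(C)-\kappa_\mu$ is the mean, over the $SL_2(\mathbb Z)$-orbit of that surface, of the sum of the moduli of the horizontal cylinders.
\end{enumerate}
\end{theorem}

The following proposition extends the bound $L\leq V$ from Teichm\"uller curves to all invariant measures. In place of a computation of degrees we use subharmonicity on Teichm\"uller discs, a method that comes from \cite{KZ,Fo} and is also used in \cite{EKMZ}.

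\begin{proposition}\label{measure}
For every invariant measure $\nu$, the numbers $v_i$ are constant almost everywhere, and their sum $V$ satisfies $L(\nu)\leq V$. In particular $L(\nu)\leq(g+1)/2$.
\end{proposition}

\begin{proof}
On a Teichm\"uller disc, each of the finitely many functions $h^0(D(t))$, $t<1$, equals its minimum outside a discrete set. The minimum is an invariant function of $x$, so it is constant almost everywhere. By Fubini's theorem and the invariance of $\nu$, it is attained at almost every $x$. This proves the first assertion.

\emph{An auxiliary function.} Filter $H^0(X,\Omega^1_X)$ by $F_a=H^0(D(a))\,\omega$ for $0\leq a<1$, with $F_{0-}=0$. The map $\sigma_a$ identifies $F_a/F_{a-}$ with $R_a$. Taking determinants gives an injective linear map
$$\Psi:\det H^0(X,\Omega_X^1)\longrightarrow\bigotimes_{0\leq a<1}{\textstyle\bigwedge^{\dim R_a}}\,\C^k.$$
For $\xi\neq0$ put $u(x)=\log(|\Psi(\xi)|/\|\xi\|)$, with the standard Hermitian norm in the numerator and the Hodge norm in the denominator. This does not depend on $\xi$ or on the choice of the $z_l$.

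Replacing $\omega$ by $c\omega$ replaces $z_l$ by $c^{1/n_l}z_l$. It therefore multiplies the norm of the image in $R_a$ of a fixed form by $|c|^{a-1}$, and it multiplies $|\Psi(\xi)|$ by $|c|^{-V}$. In particular $u$ is invariant under rotations.

The coordinate $z_l$ is defined on the embedded disc $|z_l|^{n_l}<n_l\,\sys/2$. By Cauchy's estimates, the first $n_l$ Taylor coefficients at $p_l$ of a form of Hodge norm one are $O(\sys^{-1})$. Using an orthonormal basis adapted to the filtration, we get $u\leq C(1+|\log\sys|)$. So the positive part of $u$ is integrable.

\emph{The function on a disc.} Fix a typical $x$. Outside a discrete set, the spaces $F_a$ of $(X_\tau,\omega_\tau)$ are the kernels of holomorphic bundle maps of constant rank. They extend to subbundles of the Hodge bundle over all of $\mathbb H$, whose sections satisfy the same vanishing conditions everywhere. Choose the $z_l$ holomorphically in $\tau$. Let $\xi_\tau$ be the wedge product of the normalized basis of differentials, so that $\|\xi_\tau\|^2=\det\im\Pi(\tau)$.

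Computing in local frames adapted to the subbundles, we see that $\psi(\tau)=\Psi(\xi_\tau)$, taken with respect to $\omega_\tau$, extends to a holomorphic vector-valued function on $\mathbb H$. Outside the discrete set,
$$u(x_\tau)=\log|\psi(\tau)|+\frac V2\log\im\tau-\frac12\log\det\im\Pi(\tau).$$
The first term is subharmonic. By Theorem \ref{KF}, the sum of the other two has Laplacian $2(\Lambda(x_\tau)-V)$.

Let $Mu(x)$ be the mean of $u(x_\tau)$ over the hyperbolic circle of radius one about $i$. Green's formula gives
\begin{equation}\label{green}
Mu(x)-u(x)=J(x)+\int\big(\Lambda(x_\tau)-V\big)\,dG(\tau).
\end{equation}
Here $G$ is a fixed positive measure of finite mass $|G|>0$ on the enclosed disc. The term $J(x)\geq0$ is the mean of $\log|\psi|$ over the circle minus its value at $i$. In particular $Mu-u$ is bounded below. Since each map $x\mapsto x_\tau$ preserves $\nu$, integration of \eqref{green} gives
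\begin{equation}\label{defect}
\int(Mu-u)\,d\nu=\int J\,d\nu+|G|\,\big(L(\nu)-V\big).
\end{equation}

It remains to see that the left side is at most $0$. The function $u_N=\max(u,-N)$ is integrable, so $\int(Mu_N-u_N)\,d\nu=0$. Where $u\geq-N$ we have $Mu_N-u_N\geq Mu-u$, and elsewhere $Mu_N-u_N\geq0$. These functions are thus uniformly bounded below, and Fatou's lemma gives $\int(Mu-u)\,d\nu\leq0$.

Hence $L(\nu)\leq V$. Finally, $V\leq(g+1)/2$ by \eqref{V} and Clifford's theorem.
\end{proof}

\section{Upper bounds}

\begin{theorem}\label{slopes}
Let $\mu$ be paired. Then $v_i\leq w_i^{\hyp}$ for every surface in $\OM_g(\mu)$, and $w_i\leq w_i^{\hyp}$ for every Teichm\"uller curve in $\OM_g(\mu)$.
\end{theorem}

\begin{proof}
By \eqref{whyp}, for $0\leq t<1$ the number of $i\geq2$ with $1-w_i^{\hyp}\leq t$ is
$$\sum_n\fl{\frac{c_n}2}\fl{tn}+\sum_{c_n\text{ odd}}\fl{\frac{tn}{2}}=\sum_n\fl{\frac{c_n\fl{tn}}2}.$$
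The number of $i\geq2$ with $1-v_i\leq t$ is $r(t)$. So the first assertion is Proposition \ref{refined}. The second follows by Proposition \ref{YZ}.
\end{proof}

\begin{example}
In $\OM_{11}(8,6,4,2)$, even for non-hyperelliptic curves, Proposition \ref{YZ} and Clifford's theorem bound $w_2,\dots,w_{11}$ only by
$$\tfrac45,\ \tfrac57,\ \tfrac23,\ \tfrac47,\ \tfrac49,\ \tfrac25,\ \tfrac13,\ \tfrac29,\ \tfrac17,\ \tfrac19.$$
By Theorem \ref{slopes}, the maxima over all Teichm\"uller curves in this stratum are
$$\tfrac79,\ \tfrac57,\ \tfrac35,\ \tfrac59,\ \tfrac37,\ \tfrac13,\ \tfrac13,\ \tfrac15,\ \tfrac17,\ \tfrac19.$$
\end{example}

\begin{theorem}\label{main}
Let $\mu$ be paired. Every invariant measure on $\OM_g(\mu)$ satisfies \eqref{sharp}, and measures on $\mathrm{Hyp}(\mu)$ give equality. If $\mu$ is not in the list \eqref{exc}, no other measure gives equality.
\end{theorem}

\begin{proof}
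In the sum of the numbers \eqref{whyp}, a pair $(b,b)$ contributes $b/2$, and an order $e\in\mu^\circ$ contributes $\frac e4-\frac{e}{4(e+1)}$. So $\sum w_i^{\hyp}$ is the right side of \eqref{sharp}. Proposition \ref{measure} and Theorem \ref{slopes} give
$$L(\nu)\leq V\leq\sum w_i^{\hyp}.$$

On a hyperelliptic surface, the involution fixes at least one zero of each order in $\mu^\circ$. It fixes no further zero exactly when the surface lies in $\mathrm{Hyp}(\mu)$. By Theorem \ref{EKZ}(1) with $\gamma=0$, a measure on a hyperelliptic locus therefore gives equality if and only if that locus is $\mathrm{Hyp}(\mu)$.

Now let $\nu$ be any measure giving equality. Then $v_i=w_i^{\hyp}$ for all $i$, so \eqref{cliff} is an equality for all $t<1$ on almost every surface. If $\mu$ is not in \eqref{exc}, these surfaces are hyperelliptic by Proposition \ref{equality}. By ergodicity $\nu$ is carried by one hyperelliptic locus, and the previous paragraph applies.
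\end{proof}

\begin{theorem}\label{second}
Every invariant measure that is not carried by low genus double covers satisfies \eqref{third}. This applies to all invariant measures if $\mu$ is not paired.
\end{theorem}

\begin{proof}
The low genus double covers form an invariant set, which is empty if $\mu$ is not paired. By ergodicity it has measure zero. By Lemma \ref{castelnuovo}, almost every surface satisfies
$$r(t)\leq\fl{d(t)/3}\qquad(t<1/2),$$
except that $r(t)$ may be larger by one when $3\mid g$ and $2D(t)=Z$. The exception concerns a set of $t$ of length $\varepsilon/2$. Now
$$\int_0^{1/2}d(t)\,dt=\sum_js_j,\qquad\int_0^{1/2}\fl{d(t)/3}dt=\sum_js_{3j}.$$
So the first inequality follows from Proposition \ref{measure} and \eqref{V}.

Since the $s_j$ are non-increasing, $3\sum s_{3j}\leq\sum s_j$. A zero with $n_l=n$ contributes $(n-2)/8$ to $\sum s_j$ if $n$ is even, and $(n-2)/8+1/(8n)$ if $n$ is odd. Hence
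$$\sum_j s_j-2\sum_j s_{3j}\geq\frac{2g-2-k}{24},$$
which is the second inequality.
\end{proof}

\begin{theorem}\label{principal}
An invariant measure on $\OM_g(1^{2g-2})$ has $L(\nu)=(g+1)/2$ if and only if the canonical images of the zeros form projectively equivalent configurations for all surfaces in its support.
\end{theorem}

\begin{proof}
In this stratum every surface has $v_2=\dots=v_g=1/2$. So $V=(g+1)/2$, and the function $\psi$ in the proof of Proposition \ref{measure} has no zeros. It is the Pl\"ucker vector of $R=R_{1/2}\subset\C^{2g-2}$, tensored with a constant vector. We have $\dim R=g-1$, so by \eqref{ring} we have $R=R^\perp$ for the form $\sum x_ly_l$.

The canonical images of the zeros are given by the coordinate functions on $R\simeq H^0(X,\Omega_X^1)/\C\omega$. Two ordered configurations are thus equivalent if and only if $R'=TR$ for an invertible diagonal matrix $T$. In that case $T^2R\subset R^\perp=R$, so $R$ is the sum of its intersections with the eigenspaces of $T^2$. On each eigenspace, $T$ is a scalar times a diagonal matrix of signs. Hence $R'$ differs from $R$ only by signs of coordinates. The class of the configuration therefore carries the same information as the class of $R$ modulo the finite group of signed permutations. The latter class depends continuously on $(X,\omega)$.

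Suppose $L(\nu)=V$. Since the left side of \eqref{defect} is at most $0$, we have $J=0$ almost everywhere. Then $\log|\psi|$ is harmonic near $i$. This means that $[\psi]$ pulls the Fubini--Study form back to zero there, so $R$ is constant on the Teichm\"uller disc. By ergodicity and continuity, its class is constant on the support.

Conversely, if the class is constant on the support, then $J=0$ there. By \eqref{defect} it suffices to show that $u$ is integrable, for then the left side vanishes. This will follow from the estimate
\begin{equation}\label{lower}
\|f\|\leq C\,\sys^{-3/2}\,|\sigma_{1/2}(f)|
\end{equation}
for all $f\in H^0(Z)$ of mean zero, where mean and $L^2$-norm refer to the flat area. Indeed, \eqref{lower} gives $u\geq-C(1+|\log\sys|)$.

Put $y=\sigma_{1/2}(f)$ and $\varrho=\sys^{1/2}$. The discs $|z_l|<\varrho$ are embedded and disjoint. Fix a smooth function $\chi$ that is supported in the unit disc and equals $1$ near $0$. Then
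$$h=f-\sum_ly_l\,\chi(z_l/\varrho)/z_l$$
is smooth on $X$, with $\|f-h\|\leq C|y|$ and $\|\bar\partial h\|\leq C|y|/\varrho$. By Stokes' theorem $\|\partial h\|=\|\bar\partial h\|$. Let $h_0$ be the mean of $h$. The Poincar\'e inequality on a translation surface of area one \cite[Lemma 6.9]{Fo} gives $\|h-h_0\|\leq C\,\sys^{-1}\|dh\|$, with $C$ depending only on the stratum. Since $f$ has mean zero, $\|f\|\leq\|f-h_0\|$, and \eqref{lower} follows.
\end{proof}

\section{Applications}\label{appl}

\paragraph{\textbf{The principal stratum}}
A non-hyperelliptic Teichm\"uller curve with $L=(g+1)/2$ was found in genus three in \cite{CM12}. The principal stratum cannot be removed from \eqref{exc} in any higher genus either.

\begin{proposition}
For every $g\geq4$, the stratum $\OM_g(1^{2g-2})$ contains infinitely many non-hyperelliptic Teichm\"uller curves with $L=(g+1)/2$.
\end{proposition}

\begin{proof}
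Take any of the infinitely many Teichm\"uller curves in the genus one stratum $\mathcal Q(2,-1,-1)$. Its canonical double cover lies in $\OM_2(1,1)$, where $L=3/2$. So $L^+=1/2$ by Theorem \ref{EKZ}(1). Pull the quadratic differential back by an isogeny of degree $g-1$. This gives a Teichm\"uller curve in $\mathcal Q(2^{g-1},-1^{2g-2})$. It still has $L^+=1/2$, because an isogeny is an isomorphism on real cohomology. Its canonical double cover lies in $\OM_g(1^{2g-2})$, and has $L=(g+1)/2$ by the same formula. A double cover of an elliptic curve is not hyperelliptic when $g\geq4$, by the Castelnuovo--Severi inequality.
\end{proof}

\paragraph{\textbf{Ward curves}}
Let $n=g+1\geq4$ be prime to $3$. Ward's Teichm\"uller curve \cite{Wa} lies in $\OM_g(2g-2)$ and is generated by a form on the curve $y^{2n}=x(x-1)^2$. Its non-negative Lyapunov exponents are the positive numbers $(3n-in-3j)/(2n-3)$ with integers $i,j\geq1$ \cite{BM,Wr}. Their sum is
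\begin{equation}\label{ward}
\frac{g(5g+1)}{6(2g-1)}.
\end{equation}
The function $y$ has degree $3$. By the Castelnuovo--Severi inequality, the quotient by any involution has genus at least $(g-2)/2$. So Theorem \ref{second} applies. For $g\equiv1\pmod3$, the first bound in \eqref{third} equals
$$\frac{g+1}{2}-\frac{(g-1)(g+3)}{6(2g-1)},$$
which is \eqref{ward}. Thus that bound is attained in infinitely many genera, and the coefficient $5/12$ of $g$ in Theorem \ref{second} is optimal.

\medskip
\paragraph{\textbf{Minimal strata}}
When there is only one zero, Proposition \ref{measure} can be combined with a theorem of Kato \cite{Ka}. It states that a Weierstrass point of a non-hyperelliptic curve has weight at most $g(g-1)/3$ for $g=3,4,6,7,9$, and at most $(g^2-5g+10)/2$ for all other $g\geq3$.

\begin{corollary}
Let $g\geq3$. The maximum of $L(\nu)$ over invariant measures on the non-hyperelliptic components of $\OM_g(2g-2)$ is
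$$\frac{g(5g+1)}{6(2g-1)}\quad\text{for }g=3,4,6,7,9,\qquad\frac{g^2-2g+5}{2g-1}\quad\text{otherwise}.$$
\end{corollary}

\begin{proof}
The numbers $(2g-1)v_i$ are the Weierstrass gaps at the zero. So $(2g-1)V$ is the Weierstrass weight plus $g(g+1)/2$, and Kato's theorem gives the upper bounds. The first value is attained by Ward's curve. For the second, take the canonical double covers of the genus one stratum $\mathcal Q(2g-3,-1^{2g-3})$, which are not hyperelliptic since $g\geq5$. There $L^+=2/(2g-1)$ \cite{CM14}, and Theorem \ref{EKZ}(1) gives the stated value.
\end{proof}

\paragraph{\textbf{Unpaired strata}}
Here lower bounds for the maximum come from branched double covers.

\begin{corollary}
The maximum of $L(\nu)$ on the strata $(3,1)$, $(5,1)$, $(3,2,1)$ and $(3,1,1,1)$ is $7/4$, $2$, $25/12$ and $9/4$ respectively. Together with Theorem \ref{main}, this gives the maximum in every stratum of genus at most four. For even $g\geq4$, the supremum on $\OM_g(2g-3,1)$ satisfies
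$$\frac{3g^2}{8(g-1)}\leq\sup_\nu L(\nu)\leq\frac{5g+8}{12}.$$
\end{corollary}

\begin{proof}
All the upper bounds are instances of \eqref{third}. The first three values are attained by every Teichm\"uller curve in the stratum \cite{CM12}.

For the other lower bounds, take a square-tiled surface $Y$ of genus $h$ and type $\mu'$, with sum of exponents $L'$. Mark a zero and a regular vertex, subdividing the squares if necessary. For every marked surface in its $SL_2(\mathbb Z)$-orbit, take all $4^h$ double covers branched exactly at the two marked points. These covers form a finite $SL_2(\mathbb Z)$-set of square-tiled surfaces, all of the same type $\mu$.

Cut each base surface into horizontal cylinders of height one. A core curve has nonzero period, so it is non-separating. Its monodromy is therefore trivial for exactly half of the covers. For these covers the cylinder has two preimages of the same modulus. For the others it has one preimage of half the modulus. On average, the sum of the moduli is multiplied by $5/4$. By Theorem \ref{EKZ}(2), one of the resulting Teichm\"uller curves has
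$$L\geq\kappa_\mu+\tfrac54(L'-\kappa_{\mu'}).$$

For $\mu'=(1,1)$ we have $L'=3/2$ and $\mu=(3,1,1,1)$. The right side is then $\frac{11}{16}+\frac{25}{16}=\frac94$. For hyperelliptic $Y$ with $\mu'=(g-2)$ we have $L'=g^2/(4(g-1))$ and $\mu=(2g-3,1)$. The right side is then $3g^2/(8(g-1))$.
\end{proof}

\end{document}
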